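\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ydl}{{}^{L}_{L}\mathcal{YD}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Comod}{Comod}

\begin{document}

\title[Generation in degree one and Morita equivalence]
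{Hopf algebras Morita equivalent to a bosonized Nichols algebra are generated in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra which is Morita equivalent to the bosonization of a Nichols algebra over a semisimple and cosemisimple Hopf algebra. We prove that $H$ is generated by the first term of its coradical filtration, and already by $H_0\wedge\kk1$. The characteristic is arbitrary, and the coradical $H_0$ need not be a subalgebra. In characteristic zero we also prove that, for every Hopf subalgebra $K\supseteq H_0$, the Hopf algebra $H$ is a cocycle deformation of a bosonized Nichols algebra over $K$.
\end{abstract}

\maketitle

\section*{Introduction}

The Lifting method recovers a finite-dimensional pointed Hopf algebra from a group and a Nichols algebra, provided that its group-like and skew-primitive elements generate it. Andruskiewitsch and Schneider conjectured that they always do in characteristic zero \cite[Conjecture 1.4]{AS1}. The following is known:
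\begin{itemize}
\item over abelian groups, the conjecture was proved by Angiono and Garc\'ia Iglesias for standard braidings \cite{AG1}, and then by Angiono for all braidings \cite{An};
\item it holds in odd dimension \cite{AHV};
\item a proof for all groups has recently been proposed by Xiong \cite{X2};
\item the statement fails in characteristic $p$, but for a fixed group of odd order and almost all $p$ it holds when $p$ does not divide the dimension \cite{X1}.
\end{itemize}

Much less is known when the coradical $H_0$ is not a subalgebra. Andruskiewitsch and Cuadra \cite{AC} proposed to replace it by the subalgebra $H_{[0]}$ that it generates. The equality $H=H_{[0]}$ is studied in \cite{XH}. If $H_{[0]}$ is dual to a pointed Hopf algebra over an abelian group, in characteristic zero, then the corresponding diagram is a Nichols algebra \cite{AA}. Thus $H$ is generated by $H_{[0]}\wedge H_{[0]}$, a space which can be much larger than $H_1=H_0\wedge H_0$.

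We ask for a smaller set of generators. Say that $H$ is \emph{generated in degree one} if it is generated as an algebra by
$$H_0\wedge\kk1=\{x\in H:\Delta(x)\in H_0\ot H+H\ot1\}\subseteq H_1.$$
For pointed $H$ this is the usual notion. In general, it implies that the comodules of length at most two tensor generate all comodules, as in \cite[Conjecture 5.11.10]{EGNO}.

Our main result is Theorem \ref{thm:main}: \emph{if $H$ is Morita equivalent to a finite-dimensional bosonization $\B(V)\#L$, with $L$ semisimple and cosemisimple, then $H$ is generated in degree one.} Morita equivalence refers to tensor categories of comodules. There is no condition on the braiding, on the coradical of $H$, or on the characteristic, which may divide $\dim\B(V)$. By \cite{AG2}, this class contains the Hopf algebras of \cite{AG1,An}. It is closed under duals, Drinfeld twists, cocycle deformations, tensor products and doubles. Independently, Theorem \ref{thm:basic} shows that the Andruskiewitsch--Schneider conjecture implies generation in degree one for the duals of all finite-dimensional pointed Hopf algebras.

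The natural goal is generation in degree one for \emph{every} finite-dimensional Hopf algebra in characteristic zero. We do not prove this. Nor do we give a new proof of the conjecture for pointed Hopf algebras: Theorem \ref{thm:main} transports the property from one Hopf algebra to its whole Morita class. Its proof uses neither \cite{X2} nor any classification of Nichols algebras.

Section 1 collects the results that we quote and introduces a Morita invariant $b(H)$, the dimension of a second cohomology group.

Section 2 contains the proof of Theorem \ref{thm:main}. The point is that $b(H)$ does not increase when $H$ degenerates along a Hopf subalgebra containing $H_0$. To see this, we degenerate the Morita equivalence together with $H$, and show that the resulting degeneration of $\B(V)\#L$ has essentially the same associated graded algebra. We use the Loewy filtration of a comodule algebra, as Mombelli does in \cite{Mom}, and the radical filtration of a quasi-Hopf algebra, as in \cite{EG2}. The principle that finite-dimensional Nichols algebras have no proper degenerations is due to Meir \cite{Me}, for Hopf algebras in a fixed braided fusion category.

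In Section 3 we integrate the cocycle found in Section 2 and obtain the statement about cocycle deformations.

\section{Preliminaries}

\subsection{Conventions}
The field $\kk$ is algebraically closed, of any characteristic unless we say otherwise. Hopf and quasi-Hopf algebras over fields are finite-dimensional. We write $\Rep$ and $\Comod$ for the categories of finite-dimensional left modules and right comodules, and $*$ for convolution. For subcoalgebras $C,C'\subseteq H$, the wedge $C\wedge C'=\Delta^{-1}(C\ot H+H\ot C')$ is a subcoalgebra containing both. Our general references are \cite{Mo,EGNO}.

Put $\cO=\kk[[t]]$ and $\KK=\kk((t))$. A \emph{lattice} is a module which is free of finite rank over $\cO$. A subscript $\KK$ denotes extension of scalars.

\subsection{Hopf algebras of Nichols type}\label{ss:nichols}
Let $A=\bigoplus_{n\geq0}A(n)$ be a graded bialgebra over a field, such that $L=A(0)$ is a Hopf algebra. Then $A=R\#L$, with $R$ a connected graded Hopf algebra in $\ydl$. If $A$ is generated by $A(0)+A(1)$, then $R$ maps onto the Nichols algebra $\B(R(1))$. This map is bijective if and only if all components $A(i+j)\to A(i)\ot A(j)$ of $\Delta$ are injective. See \cite{AS2}.

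We call $A$ of \emph{Nichols type} if $A\cong\B(V)\#L$ with $L$ semisimple and cosemisimple. Then $(\rad A)^n=\bigoplus_{i\geq n}A(i)$. For such $L$, the antipode is an involution, $\dim L\neq0$ in $\kk$, and the double $D(L)$ is semisimple; see \cite{EG1}. Hence the category of Hopf bimodules over $L$, being equivalent to $\ydl$, is semisimple.

\subsection{The filtration defined by a Hopf subalgebra}
Let $K\subseteq H$ be a Hopf subalgebra containing $H_0$. Then $\mathfrak a=K^\perp$ is a nilpotent Hopf ideal of $H^*$. The spaces $F_nH=(\mathfrak a^{n+1})^\perp$ form a finite Hopf algebra filtration, with $F_0H=K$ and $F_1H=K\wedge K$. We put $F_nH=0$ for $n<0$. The associated graded Hopf algebra $\gr_KH$ is dual to $\bigoplus_n\mathfrak a^n/\mathfrak a^{n+1}$. For $K=H_{[0]}$ this is the standard filtration of \cite{AC}.

\subsection{Morita equivalence}\label{ss:morita}
An algebra $B$ in a finite tensor category $\cC$ is \emph{exact} if its right modules form an exact module category. If this module category is also indecomposable, then the $B$-bimodules in $\cC$ form a finite tensor category ${}_B\cC_B$. Tensor categories equivalent to such a ${}_B\cC_B$ are called \emph{Morita equivalent} to $\cC$. This is an equivalence relation, and it preserves the Drinfeld center $\cZ(\cC)$. We can always choose $B$ simple as a right $B$-module in $\cC$, by taking the internal endomorphisms of a simple object of the module category. See \cite[Section 3]{EO} and \cite[Chapter 7]{EGNO}.

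Two Hopf algebras are Morita equivalent if their comodule categories are. Recall that $\Comod A$ is Morita equivalent to $\Rep A$.

A comodule algebra is \emph{simple} if it is non-zero and has no proper non-zero costable two-sided ideal.

\begin{theorem}\label{thm:quoted}
Let $B$ be a finite-dimensional $H$-comodule algebra.
\begin{enumerate}
\item[(a)] \cite[Theorem 0.3]{SvO} If $B$ has no non-zero nilpotent costable ideal, then it is a product of simple comodule algebras.
\item[(b)] \cite[Theorem 3.5]{Sk} If $B$ is simple and $X$ is a left or right $B$-module in $\Comod H$, then $X^{\oplus n}$ is a free $B$-module for some $n\geq1$.
\item[(c)] If $B$ is simple, then its right modules in $\Comod H$ form an indecomposable exact module category. This follows from (b), and holds in every finite tensor category by \cite{CST}.
\end{enumerate}
\end{theorem}

\subsection{Ocneanu rigidity}\label{ss:ocneanu}
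The Davydov--Yetter cohomology of a fusion category of non-zero global dimension vanishes in positive degrees \cite[Theorem 2.27 and Section 9]{ENO}. We need the usual consequence. Let $Q$ be a quasi-bialgebra over $\cO$, free of finite rank, such that $\Rep(Q/tQ)$ is a fusion category of non-zero global dimension. Then a twist of $Q$ is isomorphic to $(Q/tQ)\ot\cO$.

\subsection{A Morita invariant}\label{ss:b}
For a finite tensor category $\cC$, set
$$b(\cC)=\dim\Ext^2_{\cZ(\cC)}(\one,\one).$$
This number is a Morita invariant, and is unchanged by extension of scalars. For a Hopf algebra we write $b(H)=b(\Comod H)=b(\Rep H)$.

By \cite{Ta}, $b(H)$ is the dimension of the second cohomology of the total complex $C(H)$ of the Gerstenhaber--Schack bicomplex \cite{GS}
$$C^{p,q}(H)=\Hom_\kk(H^{\ot p},H^{\ot q}),\qquad p,q\geq0.$$
The differential raising $p$ is the Hochschild differential for the diagonal bimodule $H^{\ot q}$. The one raising $q$ is the Cartier differential for the codiagonal bicomodule $H^{\ot p}$.

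\begin{lem}\label{lem:semicont}
Let $Q$ be a quasi-Hopf algebra whose radical $J$ satisfies $\Delta(J)\subseteq J\ot Q+Q\ot J$. Put $\gr Q=\bigoplus_nJ^n/J^{n+1}$. Then $b(\Rep Q)\leq b(\Rep\gr Q)$.
\end{lem}

\begin{proof}
The module $\sum_{n\geq0}s^{-n}J^n[s]\subseteq Q[s^{\pm1}]$ is a quasi-Hopf algebra over $\kk[s]$, free of finite rank. Its fiber at $0$ is $\gr Q$, and the other fibers are isomorphic to $Q$. The center of the representation category of a fiber is the category of modules over its double \cite{HN}. The structure constants of the double are polynomials in those of the product, the coproduct, the associator, the antipode data and the inverses of the associator and antipode. So the doubles form a family of augmented algebras over $\kk[s]$. The ranks of the differentials of their bar complexes can only drop at $s=0$.
\end{proof}

\section{Generation in degree one}

In this Section, $K$ is a Hopf subalgebra of $H$ containing $H_0$, and $m$ is the multiplication of $H$. The first two statements hold for any such pair. They reduce generation in degree one to an inequality for $b$.

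\begin{pro}\label{pro:euler}
Assume that $b(\gr_KH)\leq b(H)$. Then there are a coderivation $D$ of $H$ and a linear form $f$ on $H\ot H$ such that
\begin{gather}
(D-n)F_nH\subseteq F_{n-1}H\quad(n\geq0),\qquad f(K\ot K)=0,\label{eq:lead}\\
D(x)y+xD(y)-D(xy)=(f*m-m*f)(x\ot y),\label{eq:der}\\
f\ot\eps+f(m\ot\id)=\eps\ot f+f(\id\ot m).\label{eq:hoch}
\end{gather}
\end{pro}

\begin{proof}
Give $H^{\ot p}$ the tensor product filtration, with $H^{\ot0}=\kk$ in degree zero. A cochain has degree $\leq r$ if it maps $F_n$ into $F_{n+r}$ for every $n$. This filters the complex $C(H)$, and the associated graded complex is $C(\gr_KH)$. For cocycles and coboundaries we have
$$\gr Z^2(H)\subseteq Z^2(\gr_KH),\qquad \gr B^2(H)\supseteq B^2(\gr_KH).$$
By hypothesis, both inclusions are equalities.

Let $\partial$ be multiplication by $n$ on the $n$-th component of $\gr_KH$. It is a derivation and a coderivation. So $(0,\partial,0)\in C^{2,0}\oplus C^{1,1}\oplus C^{0,2}$ is a cocycle, homogeneous of degree zero. It is therefore the leading term of a cocycle $(f,D,g)$ of $C(H)$ of degree $\leq0$.

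Now $f$ and $g$ have degree $\leq-1$ and $D$ induces $\partial$. This gives \eqref{eq:lead}, and also $g=0$, since $F_{-1}(H\ot H)=0$. The component of the cocycle equation in $C^{1,2}$ then says that $D$ is a coderivation. Up to replacing $f$ by $-f$, the components in $C^{2,1}$ and $C^{3,0}$ are \eqref{eq:der} and \eqref{eq:hoch}.
\end{proof}

\begin{lem}\label{lem:split}
Assume that $H_0\wedge\kk1\subseteq K$ and that the inclusion $K\subseteq F_1H$ has a coalgebra retraction. Then $K=H$.
\end{lem}

\begin{proof}
Let $N$ be the kernel of the retraction. As $\Delta(F_1H)\subseteq K\ot F_1H+F_1H\ot K$, we have
$$\Delta(N)\subseteq(K\ot N)\oplus(N\ot K).$$
The two components make $N$ a $K$-bicomodule, isomorphic to the Hopf bimodule $F_1H/K$.

Suppose that $N\neq0$. By the fundamental theorem on Hopf modules, its right coinvariants form a non-zero left subcomodule. Let $S$ be a simple subcomodule of the latter. Its coefficients lie in $H_0$, so $\Delta(x)\in H_0\ot S+x\ot1$ for all $x\in S$. Then $S\subseteq K\cap N=0$, which is absurd.

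Hence $F_1H=K$, that is, $\mathfrak a^2=\mathfrak a$. Since $\mathfrak a$ is nilpotent, it is zero.
\end{proof}

For the next four Lemmata, assume that $H$ is Morita equivalent to a Hopf algebra $A=\B(V)\#L$ of Nichols type. By \ref{ss:morita} there is an $H$-comodule algebra $B$, with no proper non-zero costable right ideal, such that
\begin{equation}\label{eq:morita}
{}_B(\Comod H)_B\simeq\Rep A.
\end{equation}
Let $\delta$ be its coaction and put
$$F_nB=\delta^{-1}(B\ot F_nH)=\{x\in B:\mathfrak a^{n+1}x=0\}.$$
This is an algebra filtration with $\mathfrak aF_nB\subseteq F_{n-1}B$. So $\gr B$ is a comodule algebra over $\gr_KH$.

\begin{lem}\label{lem:simple}
The comodule algebra $\gr B$ is simple.
\end{lem}

\begin{proof}
Let $J,J'$ be non-zero costable ideals of the $K$-comodule algebra $F_0B$. Then $JB$ and $J'B$ are non-zero costable right ideals of $B$, so both equal $B$. Thus $JJ'B=B$, and $JJ'\neq0$. By Theorem \ref{thm:quoted}(a), $F_0B$ is simple.

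If $n\geq1$, $x\in F_nB$ and $\mathfrak ax\subseteq F_{n-2}B$, then $\mathfrak a^nx=0$, so $x\in F_{n-1}B$. Hence the elements of $\gr B$ killed by $\mathfrak a/\mathfrak a^2$ are exactly those of $F_0B$. As $\mathfrak a$ is nilpotent, every non-zero subcomodule contains a non-zero such element. A non-zero costable ideal of $\gr B$ therefore meets $F_0B$ in a non-zero costable ideal, and so contains $1$.
\end{proof}

Let $\cP_0$ be the category of $\gr B$-bimodules in $\Comod\gr_KH$. By Theorem \ref{thm:quoted}(c), it is a finite tensor category Morita equivalent to $\Comod\gr_KH$. We now realize it as a degeneration of $\Rep A$.

\begin{lem}\label{lem:family}
There is a quasi-bialgebra $T$ over $\cO$, free of finite rank, such that:
\begin{enumerate}
\item[(a)] $T_0=T/tT$ is a quasi-Hopf algebra with $\Rep T_0\simeq\cP_0$;
\item[(b)] $T_\KK$ is isomorphic to a twist of $A_\KK$;
\item[(c)] the monoidal category of $T$-lattices is rigid.
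\end{enumerate}
\end{lem}

\begin{proof}
Consider the Hopf algebra and the comodule algebra over $\cO$ given by
$$\widetilde H=\sum_nF_nH\ot t^n\cO,\qquad\widetilde B=\sum_nF_nB\ot t^n\cO.$$
Their reductions modulo $t$ are $\gr_KH$ and $\gr B$, and their generic fibers are $H_\KK$ and $B_\KK$. Let $\cP$ be the category of $\widetilde B$-bimodules in $\widetilde H$-comodules which are finitely generated over $\cO$, with tensor product $\ot_{\widetilde B}$.

The forgetful functor to $\cO$-modules is represented by $\widetilde B\ot\widetilde H^*\ot\widetilde B$. So $\cP$ is the category of finitely generated modules over an $\cO$-algebra $\Lambda$, free of finite rank, whose formation commutes with base change. The special fiber of $\cP$ is $\cP_0$. By \eqref{eq:morita}, the generic fiber is $\Rep A_\KK$.

Let $X\in\cP$ be a lattice. By Theorem \ref{thm:quoted}(b), $X/tX$ is projective over $\gr B$ on each side. Hence $X$ is projective over $\widetilde B$ on each side. It follows that tensor products of lattices are lattices. It also follows that $X$ has both duals, namely the lattices of left and of right $\widetilde B$-linear maps $X\to\widetilde B$. These duals commute with base change.

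For $X\in\cP_0$ put $d(X)=\dim X/\dim B$. By Theorem \ref{thm:quoted}(b) again, $d$ is a homomorphism from the Grothendieck ring to $\mathbb Q$. So it takes integer values. We now carry out the reconstruction of \cite[Proposition 2.6]{EO} over $\cO$.

Let $P(S)$ denote the projective cover of a simple object $S\in\cP_0$. Since $\cO$ is complete, $\bigoplus_SP(S)^{\oplus d(S)}$ lifts to a projective $\Lambda$-module $P$. Put $T=\End(P)^{\mathrm{op}}$. Then $\omega=\Hom(P,-)$ is an equivalence from $\cP$ to the finitely generated $T$-modules, and $\dim\omega(X)=d(X)$ for $X\in\cP_0$. By right exactness,
$$\omega(X\ot_{\widetilde B}Y)\cong Q\ot_{T\ot T}\big(\omega(X)\ot_\cO\omega(Y)\big),\qquad Q=\omega(P\ot_{\widetilde B}P).$$
Here $Q$ is a lattice.

On $\cP_0$ this functor is exact in each variable, so $Q/tQ$ is a projective $T_0\ot T_0$-module \cite[Proposition 1.11.2]{EGNO}. On a pair of simple objects $S,S'$, its value has dimension $d(S)d(S')$. These dimensions determine the projective module, and show that it is free of rank one. By Nakayama's lemma, $Q\cong T\ot T$.

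We obtain a natural isomorphism $\omega(X\ot_{\widetilde B}Y)\cong\omega(X)\ot_\cO\omega(Y)$, and $\omega(\widetilde B)\cong\cO$. Transporting the monoidal structure makes $T$ a quasi-bialgebra satisfying (c). As $\cP_0$ is a finite tensor category, $T_0$ has an antipode \cite[Theorem 5.13.7]{EGNO}. This gives (a).

Finally, $\omega$ induces a quasi-fiber functor on $\Rep A_\KK$. The dimensions of its values form a positive character of the Grothendieck ring, so they are the usual dimensions. The algebra $A_\KK$ is split, and an exact functor to vector spaces is determined by its dimensions on simple modules. So $\omega$ is isomorphic, as a functor, to the forgetful functor. This gives (b).
\end{proof}

Put $I=T\cap\rad T_\KK$ and $\overline T=T/I$. The ideal $I$ is nilpotent. The quotient $\overline T$ is a quasi-bialgebra, free over $\cO$, whose generic fiber is a twist of $L_\KK$.

\begin{lem}\label{lem:base}
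After replacing $T$ by a twist, we have $\overline T\cong L\ot\cO$ as quasi-bialgebras. In particular, $\rad T_0=I/tI$.
\end{lem}

\begin{proof}
The $\overline T$-lattices are the $T$-lattices with semisimple generic fiber. They are closed under tensor products and duals, since $\Rep L_\KK$ is a tensor subcategory of $\Rep A_\KK$. As $L$ is involutory, their generic fibers carry a pivotal structure $j_X\colon X_\KK\to X_\KK^{**}$ for which $X_\KK$ has dimension $\rk X$.

We claim that $j_X(X)\subseteq X^{**}$. For $X\neq0$, let $v(X)$ be the largest integer $n$ with $j_X(X)\subseteq t^nX^{**}$. Every $\overline T$-lattice is a quotient of a free module, so naturality gives $v(X)\geq v(\overline T)$. Since $j$ is monoidal, $v(X^{\ot n})=nv(X)$. Hence $nv(X)\geq v(\overline T)$ for every $n\geq1$, and the claim follows.

Take $X=\overline T$. The composite of maps of lattices
$$\one\longrightarrow X\ot X^*\xrightarrow{\ j_X\ot\id\ }X^{**}\ot X^*\longrightarrow\one$$
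is $\dim L$, a unit of $\cO$. The $\overline T$-module $X\ot X^*$ is projective, because $\Hom(X\ot X^*,Y)\cong\Hom(X,Y\ot X^{**})$ for every $\overline T$-lattice $Y$. So $\one$ is projective over $\overline T$.

Put $\overline T_0=\overline T/t\overline T$. Every $\overline T_0$-module is a quotient of the reduction of a $\overline T$-lattice, so $\Rep\overline T_0$ is a tensor subcategory of $\cP_0$. Its unit is projective, and therefore it is a fusion category. Its simple objects lift to lattices. The reduction of $j$ is a monoidal natural transformation on a rigid category, hence a pivotal structure. The dimensions for this structure are the usual ones, taken in $\kk$. So the global dimension is $\dim\overline T_0=\dim L\neq0$.

By \ref{ss:ocneanu}, a twist of $\overline T$ is isomorphic to $\overline T_0\ot\cO$. Thus $\overline T_0$ and $L$ become twist equivalent over $\KK$. A twist equivalence is a solution of finitely many polynomial equations over $\kk$, so by the Nullstellensatz there is one over $\kk$. Hence a twist of $\overline T$ is isomorphic to $L\ot\cO$. As $I$ is nilpotent, the twisting element lifts to an invertible, normalized element of $T\ot T$.
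\end{proof}

We choose $T$ as in Lemma \ref{lem:base}. Its associator is trivial modulo $I$. So the algebras $\gr T_0$ and $\gr T_\KK$, taken with respect to the radical filtrations, are ordinary graded Hopf algebras.

\begin{lem}\label{lem:graded}
There is an isomorphism $(\gr T_0)_\KK\cong\gr T_\KK$, and this Hopf algebra is a twist of $A_\KK$.
\end{lem}

\begin{proof}
Write $T_\KK\cong(A_\KK)^J$. Then $\gr T_\KK\cong(A_\KK)^{J_0}$, where $J_0\in L_\KK\ot L_\KK$ is the degree zero component of $J$. This proves the second assertion. Twisting by $J_0$ does not change the graded algebra, and it preserves injectivity of the homogeneous components of $\Delta$. By \ref{ss:nichols}, $\gr T_\KK$ is a bosonized Nichols algebra.

The $\cO$-module $M=I/I^2$ is a Hopf bimodule over $L$, with $\cO$-linear structure maps. The degree one components of $\gr T_\KK$ and $\gr T_0$ are $M_\KK$ and $M/tM$. By semisimplicity,
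$$M\cong\bigoplus_i(U_i\#L)\ot M_i,$$
where the $U_i$ are the simple objects of $\ydl$ and the $M_i$ are finitely generated $\cO$-modules. Put $U=\bigoplus_iU_i^{\oplus\rk M_i}$. Then $M_\KK\cong(U\#L)_\KK$, and $M/tM\cong(U\oplus U')\#L$ for some $U'$.

The first isomorphism gives $\gr T_\KK\cong(\B(U)\#L)_\KK$. Since $\gr T_0$ is generated in degrees $\leq1$, the second gives surjections of Hopf algebras
$$\gr T_0\twoheadrightarrow\B(U\oplus U')\#L\twoheadrightarrow\B(U)\#L.$$
Both ends have dimension $\rk T$, so the composite is an isomorphism.
\end{proof}

These Lemmata yield the inequality required in Proposition \ref{pro:euler}, and with it the main result.

\begin{theorem}\label{thm:b}
Let $H$ be Morita equivalent to a Hopf algebra of Nichols type, and let $K$ be a Hopf subalgebra containing $H_0$. Then $b(\gr_KH)\leq b(H)$.
\end{theorem}

\begin{proof}
We have
$$b(\gr_KH)=b(\Rep T_0)\leq b(\gr T_0)=b(A)=b(H).$$
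The first equality holds by Lemma \ref{lem:family}(a) and Morita invariance. The inequality is Lemma \ref{lem:semicont}. The next equality follows from Lemma \ref{lem:graded}, and the last one from \eqref{eq:morita}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field. Assume that $H$ is Morita equivalent to $\B(V)\#L$, where $L$ is semisimple and cosemisimple and $V\in\ydl$ has a finite-dimensional Nichols algebra. Then $H$ is generated as an algebra by $H_0\wedge\kk1$, and in particular by $H_1$.
\end{theorem}

\begin{proof}
The subalgebra $K$ generated by the subcoalgebra $H_0\wedge\kk1$ is a sub-bialgebra, hence a Hopf subalgebra. It contains $H_0$. By Theorem \ref{thm:b}, there is a coderivation $D$ as in Proposition \ref{pro:euler}.

By \eqref{eq:lead}, $F_1H=K\oplus N$, where $D$ acts by $0$ on $K$ and by $1$ on $N$. The space $\Delta(N)$ lies in $K\ot F_1H+F_1H\ot K$, and $D\ot\id+\id\ot D$ acts on it by $1$. So $\Delta(N)\subseteq K\ot N+N\ot K$. Also $\eps(N)=0$, because $\eps D=0$. Thus the projection along $N$ is a coalgebra retraction, and Lemma \ref{lem:split} gives $K=H$.
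\end{proof}

In characteristic $p$ the hypothesis cannot be dropped. Indeed, the dual of $\kk[x]/(x^{p^2})$, with $x$ primitive, is not generated in degree one.

\begin{cor}
Let $\operatorname{char}\kk=0$. Start from semisimple Hopf algebras, pointed Hopf algebras over abelian groups and pointed Hopf algebras of odd dimension. Every Hopf algebra obtained from these by repeatedly taking duals, opposites, Drinfeld twists, cocycle deformations, tensor products and Drinfeld doubles is generated in degree one.
\end{cor}

\begin{proof}
The initial Hopf algebras are cocycle deformations of Hopf algebras of Nichols type; in the pointed cases this is proved in \cite{AG2,AHV}. Duals, twists and cocycle deformations preserve the Morita class. Opposites, co-opposites and tensor products respect Morita equivalence and preserve Nichols type. Finally, $D(H)$ is a cocycle deformation of $H^{*\mathrm{cop}}\ot H$.
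\end{proof}

For duals of pointed Hopf algebras, the retraction in Lemma \ref{lem:split} can be found directly, without assuming that they are Morita equivalent to graded ones. The theorem announced in \cite{X2} says that the hypothesis below holds for every finite group.

\begin{theorem}\label{thm:basic}
Let $\operatorname{char}\kk=0$, and let $G$ be a finite group over which every finite-dimensional pointed Hopf algebra is generated in degree one. If $H^*$ is pointed with group $G$, then $H$ is generated in degree one.
\end{theorem}

\begin{proof}
Let $K$ be generated by $H_0\wedge\kk1$. Put $E=H^*$ and $\mathfrak a=K^\perp$. As $\mathfrak a$ is nilpotent, $\mathfrak a\cap\kk G=0$. For $g\in G$, let
$$P_g(E)=\{x\in E:\Delta(x)=x\ot1+g\ot x\}.$$
By Maschke's theorem there are decompositions
$$P_g(E)=\kk(1-g)\oplus(P_g(E)\cap\mathfrak a)\oplus U_g$$
such that $U=\bigoplus_gU_g$ is stable under conjugation by $G$. Let $E'$ be the Hopf subalgebra generated by $G$ and $U$. The hypothesis, applied to $E$, gives $E'+\mathfrak a=E$.

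Filter $E'$ by giving $G$ degree $0$ and $U$ degree $1$. The associated graded Hopf algebra is $S\#\kk G$, with $S$ generated by $S(1)=U$. The graded dual $S^*$ has no primitive elements in degrees $\geq2$. The hypothesis, applied to $S^*\#\kk G$, shows that $S^*$ is a Nichols algebra, and hence so is $S$ \cite[Lemma 2.4]{AS2}. Therefore $\dim E'=|G|\dim\B(U)$.

It follows that the infinitesimal braiding of $E'$ is no larger than $U$. That is, $P_g(E')=\kk(1-g)\oplus U_g$. The map $E'\to E/\mathfrak a$ is thus injective on $G$ and on each space of skew-primitive elements, so it is injective \cite[Theorems 5.3.1 and 5.4.1]{Mo}.

We conclude that $E\to E/\mathfrak a$ has a Hopf algebra section. Its transpose is a Hopf algebra retraction $H\to K$, and Lemma \ref{lem:split} applies.
\end{proof}

\section{Liftings over a Hopf subalgebra}

So far we have used only the restriction of $D$ to $F_1H$. In characteristic zero, the pair $(f,D)$ of Proposition \ref{pro:euler} describes how the whole multiplication of $\gr_KH$ is lifted to $H$. For $K=H_{[0]}$, the next result identifies both the diagram and the lifting in the method of \cite{AC}.

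\begin{theorem}
Let $\operatorname{char}\kk=0$. Let $H$ be Morita equivalent to a Hopf algebra of Nichols type, and let $K$ be any Hopf subalgebra containing $H_0$. Then $\gr_KH\cong\B(W)\#K$ for some $W\in{}^K_K\mathcal{YD}$, and $H$ is a cocycle deformation of $\B(W)\#K$.
\end{theorem}

\begin{proof}
Take $f$ and $D$ as in Proposition \ref{pro:euler}. By \eqref{eq:lead}, $D$ is diagonalizable. Its eigenspaces $H(n)$ form a coalgebra grading which splits the filtration. Write $m=\sum_{i\geq0}m_i$, where $m_i$ lowers the degree by $i$. Then $(H,m_0,\Delta)\cong\gr_KH$. Write also $f=\sum_{i\geq1}f_i$, where $f_i$ is supported in degree $i$ of $H\ot H$.

Put $m_t=\sum_it^im_i$ and $f_t=\sum_it^if_i$, and denote $d/dt$ by a prime. The homogeneous components of \eqref{eq:der} and \eqref{eq:hoch} give
\begin{gather}
tm_t'=f_t*m_t-m_t*f_t,\label{eq:dert}\\
f_t\ot\eps+f_t(m_t\ot\id)=\eps\ot f_t+f_t(\id\ot m_t).\label{eq:hocht}
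\end{gather}

If $\varphi_t$ has zero constant term, then the equation $ty'=\varphi_t*y$ has exactly one power series solution with a given constant term. Let $\sigma_t=\sum_it^i\sigma_i$ solve $t\sigma_t'=f_t*\sigma_t$, with $\sigma_0=\eps\ot\eps$. By induction, $\sigma_i$ is supported in degree $i$. So $\sigma_t$ is a polynomial, and $\sigma=\sum_i\sigma_i$ is convolution invertible. By \eqref{eq:dert}, both $m_t*\sigma_t$ and $\sigma_t*m_0$ solve $ty'=f_t*y$ with constant term $m_0$. Hence
\begin{equation}\label{eq:conj}
m_t*\sigma_t=\sigma_t*m_0.
\end{equation}

To check the cocycle identity, put
$$\alpha=(\sigma_t\ot\eps)*\sigma_t(m_0\ot\id),\qquad\beta=(\eps\ot\sigma_t)*\sigma_t(\id\ot m_0).$$
Differentiate, and use \eqref{eq:conj} and the fact that $m_0$ is a coalgebra map. This gives
$$t\alpha'=\big(f_t\ot\eps+f_t(m_t\ot\id)\big)*\alpha,\qquad t\beta'=\big(\eps\ot f_t+f_t(\id\ot m_t)\big)*\beta.$$
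By \eqref{eq:hocht} these are the same equation. The constant terms agree, so $\alpha=\beta$.

Set $t=1$. Then $\sigma$ is a Hopf $2$-cocycle on $\gr_KH$, which is normalized because $\sigma(1\ot1)=1$. By \eqref{eq:conj}, $m=\sigma*m_0*\sigma^{-1}$. So $H$ is a cocycle deformation of $\gr_KH$.

In particular $\gr_KH$ is Morita equivalent to $H$, and Theorem \ref{thm:main} applies to it. So it is generated by $K\wedge K$, the wedge being taken in $\gr_KH$. Write $\gr_KH=R\#K$. The dual $\bigoplus_n\mathfrak a^n/\mathfrak a^{n+1}$ is generated in degrees $\leq1$. Hence $K\wedge K$ is the sum of the components of degrees $0$ and $1$, and the primitive elements of $R$ lie in $R(1)$. Thus $R$ is generated by $W=R(1)$ and has no other primitive elements, that is, $R=\B(W)$.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, \emph{On Nichols algebras over basic Hopf algebras}, Math. Z. 296 (2020).

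\bibitem[AC]{AC} N. Andruskiewitsch and J. Cuadra, \emph{On the structure of (co-Frobenius) Hopf algebras}, J. Noncommut. Geom. 7 (2013).

\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger and L. Vendramin, \emph{Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups}, preprint (2024).

\bibitem[AS1]{AS1} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite quantum groups and Cartan matrices}, Adv. Math. 154 (2000).

\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, in New directions in Hopf algebras, MSRI Publ. 43 (2002).

\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013).

\bibitem[AG1]{AG1} I. Angiono and A. Garc\'ia Iglesias, \emph{Pointed Hopf algebras with standard braiding are generated in degree one}, Contemp. Math. 537 (2011).

\bibitem[AG2]{AG2} I. Angiono and A. Garc\'ia Iglesias, \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}, Selecta Math. 25 (2019).

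\bibitem[CST]{CST} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, \emph{Simple algebras and exact module categories}, preprint (2025).

\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, \emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic}, Int. Math. Res. Not. (1998).

\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, \emph{On radically graded finite-dimensional quasi-Hopf algebras}, Mosc. Math. J. 5 (2005).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc. (2015).

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).

\bibitem[GS]{GS} M. Gerstenhaber and S. D. Schack, \emph{Bialgebra cohomology, deformations, and quantum groups}, Proc. Natl. Acad. Sci. USA 87 (1990).

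\bibitem[HN]{HN} F. Hausser and F. Nill, \emph{Doubles of quasi-quantum groups}, Comm. Math. Phys. 199 (1999).

\bibitem[Me]{Me} E. Meir, \emph{Geometric perspective on Nichols algebras}, J. Algebra 601 (2022).

\bibitem[Mom]{Mom} M. Mombelli, \emph{Module categories over pointed Hopf algebras}, Math. Z. 266 (2010).

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS 82, Amer. Math. Soc. (1993).

\bibitem[Sk]{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[SvO]{SvO} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra 305 (2006).

\bibitem[Ta]{Ta} R. Taillefer, \emph{Cohomology theories of Hopf bimodules and cup-product}, Algebr. Represent. Theory 7 (2004).

\bibitem[X1]{X1} R. Xiong, \emph{Pre-Nichols algebras and generation of pointed Hopf algebras in positive characteristic}, arXiv:2610.25242.

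\bibitem[X2]{X2} R. Xiong, \emph{On the Andruskiewitsch--Schneider conjecture}, arXiv:2612.22198.

\bibitem[XH]{XH} R. Xiong and N. Hu, \emph{Finite-dimensional Hopf algebras generated by the coradical}, arXiv:2611.24447.

\end{thebibliography}

\end{document}
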